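\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Can}{\mathbf{K}}
\newcommand{\Prob}{\operatorname{Prob}}

\title[Fibonacci sets and free minimal actions]{Fibonacci sets and free minimal actions on the non-compact Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Matui and R\o rdam that every countably infinite group acts freely and minimally on the non-compact locally compact Cantor set. Take any rapidly growing sequence in the group, and form the set of its ordered products with no two consecutive indices. The non-empty limits of translates of this set make up the required space, and the action is amenable. We also give short proofs that all minimal types other than the compact and the discrete one occur on this Cantor set, and that universal minimal spaces exist and are unique.
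\end{abstract}

\maketitle

\section{Introduction}

\noindent Matui and R\o rdam proved in \cite[Theorem 8.6]{MR} that a countably infinite group $G$ always has a free minimal action on the non-compact locally compact Cantor set $\Can^*$. Their theorem says moreover that one can prescribe the \emph{type} of the action, which records the subsets of $G$ that keep a base point inside a compact set. Any type of a minimal action is allowed, apart from the compact and the discrete one. In both statements the action can be made amenable when $G$ is exact. Kellerhals, Monod and R\o rdam \cite{KMR} had earlier obtained such actions for many groups, and the counterpart for the compact Cantor set goes back to Ellis \cite{Ellis} and to Hjorth and Molberg \cite{HM}.

The aim of this paper is to prove the whole theorem by elementary means. The proof in \cite{MR} builds a subset of $G$ by recursion and passes to a minimal subspace of the associated open subset of $\beta G$. It uses the Roe algebra to show that this subspace is not discrete, and then finds a second countable quotient by means of a separable $C^*$-subalgebra.

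Two other proofs of the existence statement are known to us; neither deals with prescribed types. The simpler is Danilenko's \cite[Section 1]{Dan}, by the $(C,F)$-construction. One chooses two interlocking sequences of finite sets by recursion, forms an inductive limit of infinite products, and assembles the action from partial maps, with a condition on the parameters to make it everywhere defined. This gives amenability for all $G$, and also a unique invariant Radon measure up to scaling, which we do not discuss. The proof of Elek \cite[Sections 2--4]{Elek}, written for finitely generated groups, is the closest to ours. It starts from the set of all ordered products of a sequence of geometrically growing length. It then adds a height function, adds a Cantor-valued colouring to force freeness, and extracts a minimal subsystem.

We use the same kind of sequence as Elek, but keep only the products with \emph{no two consecutive indices}, as in the Zeckendorf expansion of integers. Our observation is that after this change nothing remains to be constructed. The orbit closure of this one set among the non-empty subsets of $G$ is already a free, minimal and amenable copy of $\Can^*$ (Theorem~\ref{thm:main}). The topology and the action are those of the shift $\{0,1\}^G$, and the proof needs only the triangle inequality and counting. At each scale the set falls into finite clusters whose sizes are two successive Fibonacci numbers. These are coprime, which gives freeness. The omitted products are the centres of large holes, which gives non-compactness.

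Section~\ref{sec:type} realizes a prescribed type by coding a given minimal space with subsets of $G$ (Theorem~\ref{thm:type}). Theorems~\ref{thm:main} and~\ref{thm:type} together contain \cite[Theorem 8.6]{MR}. Beyond general topology, the only result quoted in their proofs is Ozawa's characterization of exactness. It is used in \cite{MR} as well, and here it serves only for the last sentence of Theorem~\ref{thm:type}. Section~\ref{sec:universal}, which is not needed for these two theorems, gives brief proofs of the universality and uniqueness results of \cite{MR}.

\section{Preliminaries}

\noindent We fix a countably infinite group $G=\{g_1,g_2,\dots\}$ with identity $e$. A \emph{$G$-space} is a non-empty locally compact Hausdorff space on which $G$ acts by homeomorphisms, and a \emph{$G$-map} is a continuous equivariant map. A $G$-space $X$ is \emph{minimal} if all orbits are dense. It is \emph{amenable} if there are continuous maps $m_n\colon X\to\Prob(G)\subseteq\ell^1(G)$ such that, for each $g\in G$,
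\[
\|m_n(g.x)-g.m_n(x)\|_1\to 0
\]
uniformly on compact subsets of $X$. Here $G$ acts on $\Prob(G)$ by left translation.

A non-empty locally compact Hausdorff space is homeomorphic to $\Can^*$ exactly when it is second countable, totally disconnected and non-compact, and has no isolated points.

Identify the power set $P(G)$ with the compact space $\{0,1\}^G$, and let $G$ act on it by $g.B=Bg^{-1}$. The open invariant subset
\[
P^*(G)=P(G)\setminus\{\emptyset\}
\]
is a second countable, totally disconnected $G$-space.

Let $\ell(g)$ be the least value of $i_1+\dots+i_k$ over all ways of writing $g=g_{i_1}^{\pm1}\cdots g_{i_k}^{\pm1}$, with $\ell(e)=0$. Then $d(g,h)=\ell(gh^{-1})$ is a right-invariant metric with finite balls. In particular, $\ell$ is unbounded.

\section{A free minimal action on the non-compact Cantor set}\label{sec:main}

\noindent In this section we prove the existence statement. Take any $a_1,a_2,\ldots\in G$ whose lengths $r_n=\ell(a_n)$ satisfy
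\[
r_{n+1}\ge 5r_n>0.
\]
For a finite set $I=\{i_1<\dots<i_k\}$ of positive integers put $a_I=a_{i_1}\cdots a_{i_k}$, with $a_\emptyset=e$. Call $I$ \emph{spaced} if it contains no two consecutive integers.

\begin{definition}
The \emph{Fibonacci set} of the sequence is
\[
E=\{a_I \mid I \text{ is spaced}\}.
\]
We let $\Sigma$ be the closure of the orbit of $E$ in $P^*(G)$.
\end{definition}

\noindent Suppose that $I\ne J$, spaced or not, and let $m$ be the largest element of $I\triangle J$. The factors with index above $m$ cancel in $a_Ia_J^{-1}$, leaving $ua_m^{\pm1}v^{-1}$, where $u$ and $v$ have length at most $r_1+\dots+r_{m-1}<r_m/4$. Hence $r_m/2<d(a_I,a_J)<3r_m/2$. Thus the products $a_I$ are distinct, and for $n\ge1$,
\begin{equation}\label{eq:gap}
d(a_I,a_J)\le 2r_n \iff I\triangle J\subseteq\{1,\dots,n\}.
\end{equation}

Let $E_n$ consist of the $a_I$ with $I\subseteq\{1,\dots,n\}$ spaced. These sets contain $e$ and increase to $E$. Their sizes $f_n=|E_n|$ satisfy $f_0=1$, $f_1=2$ and $f_{n+1}=f_n+f_{n-1}$, so $f_n$ and $f_{n+1}$ are coprime.

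For $b\in B\subseteq G$ and $n\ge1$ define the \emph{cluster}
\[
C_n(B,b)=\{h\in B\mid d(h,b)\le 2r_n\}.
\]
Right invariance of $d$ gives $C_n(Bg,bg)=C_n(B,b)g$.

\begin{lemma}\label{lm:cluster}
Let $B\in\Sigma$, let $b,b'\in B$ and let $n\ge1$.
\begin{enumerate}
\item[(i)] $C_n(B,b)$ is a right translate of $E_{n-1}$ or of $E_n$.
\item[(ii)] If $d(b,b')\le 2r_n$, then $C_n(B,b)=C_n(B,b')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). On the finite ball of radius $2r_n$ about $b$, the set $B$ agrees with a right translate of $E$. So we may assume that $B=E$ and $b=a_I$ with $I$ spaced. Put $T=I\setminus\{1,\dots,n\}$. By \eqref{eq:gap} the cluster consists of the elements $a_Ja_T$ with $J\subseteq\{1,\dots,n\}$ and $J\cup T$ spaced. That is,
\begin{equation}\label{eq:cluster}
C_n(E,a_I)=\begin{cases}E_{n-1}\,a_T & \text{if } n+1\in I,\\ E_n\,a_T & \text{if } n+1\notin I.\end{cases}
\end{equation}

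(ii). By (i) and \eqref{eq:gap}, the set $C_n(B,b)$ has diameter at most $2r_n$. It contains $b'$, so it is contained in $C_n(B,b')$. Now exchange $b$ and $b'$.
\end{proof}

\begin{theorem}\label{thm:main}
For every countably infinite group $G$, the space $\Sigma$ is homeomorphic to $\Can^*$, and the action of $G$ on it is free, minimal and amenable.
\end{theorem}

\begin{proof}
\emph{The action is free.} Suppose that $Bg=B$ for some $B\in\Sigma$, and pick $b\in B$. For all large $n$, Lemma~\ref{lm:cluster}(ii) gives
\[
C_n(B,b)g=C_n(B,bg)=C_n(B,b).
\]
This non-empty finite set is thus a union of cosets of $\langle g\rangle$. So $g$ has finite order $q$, and $q$ divides $f_{n-1}$ or $f_n$ for all large $n$. Choose a large $k$ such that $q$ divides $f_k$. Then $q$ also divides $f_{k+1}$ or $f_{k+2}=f_{k+1}+f_k$, and hence divides $f_{k+1}$ in either case. Therefore $q=1$.

\emph{The action is minimal.} Let $b\in B\in\Sigma$, and write $C_n(B,b)=E_kt_n$ with $k\in\{n-1,n\}$. The point $t_n$ lies in this cluster, so $C_n(B,t_n)=E_kt_n$. In other words, $Bt_n^{-1}$ meets the ball of radius $2r_n$ about $e$ exactly in $E_{n-1}$ or $E_n$. Hence $t_n.B\to E$, and the orbit of $B$ is dense.

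\emph{The space is $\Can^*$.} Being closed in $P^*(G)$, it is locally compact, second countable and totally disconnected. Taking $I=\{n+1\}$ in \eqref{eq:cluster} shows that $a_{n+1}.E\to E$, while $a_{n+1}.E\neq E$ by freeness. So $E$ is not isolated, and since its orbit is dense, no point is. The set $\{n+1,n+2\}$ is not contained in any spaced set, so by \eqref{eq:gap} the ball of radius $2r_n$ about $a_{n+1}a_{n+2}$ misses $E$. Thus $(a_{n+1}a_{n+2}).E\to\emptyset$ in $P(G)$, and $\Sigma$ is not compact.

\emph{The action is amenable.} Let $b(B)$ be the first element of $B$ in the enumeration of $G$, and let $m_n(B)$ be the uniform probability measure on $C_n(B,b(B))^{-1}$. Both are locally constant functions of $B\in\Sigma$. Fix $g\in G$ and a compact set $L\subseteq\Sigma$. As $B$ runs through $L$, the two points $b(B)$ and $b(g.B)g$ of $B$ take only finitely many values. So for large $n$ they are within distance $2r_n$ of each other for all $B\in L$, and then
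\[
C_n(g.B,b(g.B))=C_n(B,b(g.B)g)\,g^{-1}=C_n(B,b(B))\,g^{-1}.
\]
Taking inverses gives $m_n(g.B)=g.m_n(B)$ for all $B\in L$.
\end{proof}

\begin{remark}
The restriction to spaced sets cannot simply be dropped. In a group of exponent $2$ the set of all products $a_I$ is a subgroup, and so it is fixed by each of its own elements.
\end{remark}

\section{Actions of a prescribed type}\label{sec:type}

\noindent We turn to the second half of the theorem of Matui and R\o rdam, beginning with their terminology \cite[Sections 2, 3 and 6]{MR}. For $A,B\subseteq G$, the notation $B\propto A$ means that $B\subseteq FA$ for a finite set $F\subseteq G$. The class $[A]$ consists of the sets $B$ with $B\propto A\propto B$.

\begin{definition}
A \emph{pointed $G$-space} $(X,x_0)$ is a $G$-space together with a point whose orbit is dense. It has \emph{type} $[A]$ if, for all $B\subseteq G$,
\[
B.x_0 \text{ is relatively compact in } X\iff B\propto A.
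\]
A set $A$ is of \emph{minimal type} if some minimal pointed $G$-space has type $[A]$.
\end{definition}

\noindent The next two lemmas are standard.

\begin{lemma}\label{lm:proper}
Let $\varphi\colon W\to X$ be a proper $G$-map between $G$-spaces.
\begin{enumerate}
\item[(i)] For $w\in W$ and $B\subseteq G$, the set $B.w$ is relatively compact if and only if $B.\varphi(w)$ is.
\item[(ii)] The image of a minimal closed invariant set is a minimal closed invariant set.
\item[(iii)] If $X$ is minimal, then $W$ has a minimal closed invariant subset, and each such subset is mapped onto $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Images and preimages of compact sets are compact, which gives (i). A proper map between locally compact Hausdorff spaces is closed, which gives (ii). For (iii), take a compact set $L\subseteq X$ with non-empty interior. Every orbit in $W$ meets the compact set $\varphi^{-1}(L)$, so a chain of non-empty closed invariant subsets of $W$ has non-empty intersection. Apply Zorn's lemma and (ii).
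\end{proof}

\begin{lemma}\label{lm:Y}
There is a compact, second countable, totally disconnected free $G$-space $Y$. If $G$ is exact, then $Y$ can be chosen amenable.
\end{lemma}

\begin{proof}
We use the folklore colouring argument, as in \cite[Lemma 2.7]{LY}. Let $G$ act on functions on $G$ by $(g.c)(h)=c(hg)$. For $s\ne e$ put
\[
Y_s=\{c\in\{0,1,2\}^G\mid c(sh)\ne c(h)\text{ for all }h\in G\}.
\]
This set is closed and invariant. It is non-empty by greedy colouring, since the colour of $h$ need only avoid those of $sh$ and $s^{-1}h$. No point of $Y_s$ is fixed by $s$, because $c(s)\neq c(e)$. So $Y=\prod_{s\ne e}Y_s$ is free.

If $G$ is exact, then its action on $\beta G$ is amenable, by Ozawa's theorem \cite{Oz}. Since $\beta G$ is compact and totally disconnected, we may perturb the witnessing maps $m_n$ by at most $1/n$ so that each has a finite range $D_n$. Sending $p$ to the family of functions $h\mapsto m_n(h.p)$ defines a $G$-map $\beta G\to\prod_n D_n^G$. Its image $Y'$ is amenable, because each $m_n$ factors continuously through it. Replace $Y$ by $Y\times Y'$.
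\end{proof}

\noindent A compact minimal space is usually made free by taking a minimal subset of its product with $Y$; see \cite[Proposition 2.8]{LY}. We combine this with the usual coding of a point by its visits to an open set.

\begin{theorem}\label{thm:type}
Let $A\subseteq G$ be of minimal type, with $[A]\ne[G]$ and $[A]\ne[\{e\}]$. Then $G$ has a free minimal action on $\Can^*$ which has type $[A]$ at some base point. If $G$ is exact, then this action can be chosen amenable.
\end{theorem}

\begin{proof}
Let $(X,x_0)$ be minimal of type $[A]$, let $U\subseteq X$ be non-empty, open and relatively compact, and let $Y$ be as in Lemma~\ref{lm:Y}. Let $W$ be the set of all $(x,B,y)\in X\times P(G)\times Y$ such that
\[
\{g\mid g.x\in U\}\ \subseteq\ B\ \subseteq\ \{g\mid g.x\in\overline U\}.
\]
It is non-empty, closed and invariant. As $X$ is minimal, the first inclusion forces $B\ne\emptyset$. We therefore have coordinate projections
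\[
X\xleftarrow{\ \varphi\ }W\xrightarrow{\ \psi\ }P^*(G)\times Y.
\]
The map $\varphi$ is proper because $P(G)\times Y$ is compact. The map $\psi$ is proper as well. Indeed, a compact subset of $P^*(G)$ is covered by finitely many of the sets $\{B\mid g\in B\}$, and $g\in B$ confines $x$ to the compact set $g^{-1}.\overline U$.

By Lemma~\ref{lm:proper} there are a minimal closed invariant set $M\subseteq W$ and a point $w\in M$ with $\varphi(w)=x_0$. Put $Z=\psi(M)$ and $z_0=\psi(w)$. By the same lemma, $Z$ is closed and minimal, and $(Z,z_0)$ has type $[A]$. The projection $Z\to Y$ shows that $Z$ is free, and that it is amenable if $Y$ is.

Being closed in $P^*(G)\times Y$, the space $Z$ is locally compact, second countable and totally disconnected. If it were compact, we would have $G\propto A$ and so $[A]=[G]$. If it had an isolated point, it would be discrete by minimality. Then $A.z_0$ would be finite, so $A$ would be finite by freeness, and $[A]=[\{e\}]$. Hence $Z$ is homeomorphic to $\Can^*$.
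\end{proof}

\section{Universal spaces of a given type}\label{sec:universal}

\noindent Lemma~\ref{lm:proper} also leads quickly to \cite[Theorem 5.2, Proposition 6.5 and Theorem 6.7]{MR}. Countability of $G$ plays no role in this section.

Write $K_B$ for the closure of $B\subseteq G$ in $\beta G$. These sets form a basis of compact-open sets. For non-empty $A\subseteq G$ put $X_A=\bigcup_{g\in G}K_{gA}$, as in \cite{KMR}. By compactness, $K_B\subseteq X_A$ if and only if $B\propto A$. So $(X_A,e)$ has type $[A]$.

\begin{proposition}\label{prop:XA}
A pointed $G$-space $(X,x_0)$ has type $[A]$ if and only if there is a proper $G$-map $X_A\to X$ sending $e$ to $x_0$. Such a map is unique and surjective.
\end{proposition}

\begin{proof}
Extend $g\mapsto g.x_0$ to a $G$-map $\varphi$ from $\beta G$ to the one-point compactification of $X$. It restricts to a proper map from the open set $\varphi^{-1}(X)$ to $X$. Moreover, $K_B\subseteq\varphi^{-1}(X)$ exactly when $B.x_0$ is relatively compact in $X$. So $\varphi^{-1}(X)=X_A$ if the type is $[A]$. The converse is Lemma~\ref{lm:proper}(i). The map is unique because $G$ is dense in $X_A$, and surjective because its image is closed and contains $G.x_0$.
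\end{proof}

\noindent Following \cite{MR}, call a minimal $G$-space \emph{universal of type $A$} if it admits a proper $G$-map onto $X$ whenever $(X,x_0)$ is minimal of type $[A]$. Uniqueness is proved in \cite{MR} by the transfinite method of Gutman and Li \cite{GL}. We use instead the classical idempotent argument of Ellis (see \cite[Appendix]{Usp}), applied to one compact fibre. It rests on the Ellis--Numakura lemma: a non-empty compact Hausdorff semigroup whose product is continuous in the first variable contains an idempotent.

\begin{theorem}\label{thm:universal}
Let $A$ be of minimal type. Then $X_A$ has minimal closed invariant subsets, and each of them is universal of type $A$. Any two universal minimal $G$-spaces of type $A$ are isomorphic.
\end{theorem}

\begin{proof}
Let $(X,x_0)$ be any minimal pointed $G$-space of type $[A]$, and let $\varphi\colon X_A\to X$ be given by Proposition~\ref{prop:XA}. Lemma~\ref{lm:proper}(iii) yields the first assertion.

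Fix a minimal closed invariant set $Z\subseteq X_A$. The fibre $S=Z\cap\varphi^{-1}(x_0)$ is compact and non-empty. For $w\in S$ the pair $(Z,w)$ has type $[A]$, so there is a proper $G$-map $\rho_w\colon X_A\to Z$ with $\rho_w(e)=w$. Comparing values at $e$, we find for $v,w\in S$ that
\[
\varphi\circ\rho_w=\varphi,\qquad \rho_w\circ\rho_v=\rho_{\rho_w(v)}.
\]
Thus $v\cdot w=\rho_w(v)$ is an associative product on $S$, continuous in $v$. Let $u\in S$ be an idempotent. Then $\rho_u$ fixes $u$, and so it is the identity on $Z$.

Now let $Z'$ be universal of type $A$. Take a proper $G$-map $\pi$ of $Z'$ onto $Z$, and a point $u'\in Z'$ with $\pi(u')=u$. The pair $(Z',u')$ has type $[A]$, so there is a proper $G$-map $\rho\colon X_A\to Z'$ with $\rho(e)=u'$. Then $\pi\circ\rho=\rho_u$ is the identity on $Z$, and $\rho(Z)=Z'$ by Lemma~\ref{lm:proper}(iii). Hence $\pi$ is an isomorphism, with inverse $\rho|_Z$.
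\end{proof}

\end{document}
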